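\documentclass{amsart}
\usepackage{amssymb, mathtools}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[The degree bound for $e$-positive caterpillars]
{An elementary proof of the degree bound for $e$-positive caterpillars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05C05, 05C15}
\keywords{chromatic symmetric function, $e$-positivity, caterpillar,
connected partition}

\begin{document}

\begin{abstract}
A conjecture of Dahlberg, She, and van Willigenburg says that a tree with a
vertex of degree at least four is never $e$-positive. Tang, Wang, and Wang
recently settled it for caterpillars, using transfer matrices and
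computer-verified invariant cones. We give a short proof of their theorem that
can be checked by hand. It pairs the chromatic symmetric function with two
explicit symmetric functions, and reduces the theorem to counting compositions
and estimating alternating series. The proof also locates the obstruction: a
caterpillar with a vertex of degree at least four either misses a connected
partition of some type, or has a negative $e$-coefficient indexed by a partition
with one part $3$ and all other parts even.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} of a finite graph $G$, due to
Stanley~\cite{Sta95}, is
\[
X_G=\sum_{\gamma}\prod_{v\in V(G)}x_{\gamma(v)},
\]
summed over the proper colorings $\gamma$ of $G$ by positive integers. The graph
is \emph{$e$-positive} if $X_G$ has nonnegative coefficients in the basis of
elementary symmetric functions. Hikita's proof~\cite{Hik} of the
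Stanley--Stembridge conjecture shows that all unit interval graphs have this
property. Among trees it is expected to be rare. Write $\Delta$ for the maximum
degree.

\begin{conjecture}[Dahlberg, She, and van Willigenburg~\cite{DSv20}]
\label{conj:tree}
A tree with $\Delta\ge4$ is not $e$-positive.
\end{conjecture}

Most progress has come from \emph{connected partitions}, that is, partitions of
the vertex set into blocks inducing connected subgraphs. The block sizes form the
\emph{type}. Following Li~\cite{Li26}, call a graph on $n$ vertices \emph{CPET}
if every $\lambda\vdash n$ occurs as a type.

\begin{proposition}[Wolfgang {\cite[Prop.~1.3.3]{Wol97}}]
\label{prop:Wolfgang}
Connected $e$-positive graphs are CPET.
\end{proposition}

Barth and Fournier~\cite{BF06} showed that CPET trees have $\Delta\le4$; see also
Zheng~\cite{Zhe22} and Tom~\cite{Tom26}. Building on Zheng's work, Tom proved
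Conjecture~\ref{conj:tree} for spiders. Li~\cite{Li26} expressed the
$e$-coefficients of a tree through its numbers of connected partitions and
derived further necessary conditions. Recently Tang, Wang, and Wang~\cite{TWW26}
proved the conjecture for \emph{caterpillars}, the trees whose nonleaf vertices
lie on one path.

\begin{theorem}[Tang, Wang, and Wang]
\label{thm:main}
A caterpillar with $\Delta\ge4$ is not $e$-positive.
\end{theorem}

Their proof is the only one we know. It starts from the structure theorems of
Barth and Fournier~\cite{BF06} and of Hor\v{n}\'ak and Wo\'zniak~\cite{HW08}. It
then evaluates two specializations of the chromatic symmetric function by
transfer matrices of orders $4$ and $10$, and traps the resulting vectors in
three cones. For the larger matrices, a program verifies $30$ row identities and
$420$ inequalities.

We give a proof that needs no matrices, cones, or computer, and neither of the
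two structure theorems. Call a partition \emph{special} if it has exactly one odd
part and that part is $3$. By Proposition~\ref{prop:Wolfgang},
Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}
\label{thm:special}
If $T$ is a CPET caterpillar with $\Delta\ge4$, then the coefficient of
$e_\lambda$ in $X_T$ is negative for some special partition $\lambda$.
\end{theorem}

Here is the idea. Such a caterpillar has odd order $2k+3$. We pair $\omega X_T$
with
\begin{equation}
\label{eq:fg}
f=\sum_i x_i^3\,(p_2-x_i^2)^k
\qquad\text{and}\qquad
g=\sum_i x_i^3\,(p_4-x_i^4)(p_2-x_i^2)^{k-2}.
\end{equation}
If the special coefficients were nonnegative, the second pairing would lie
between $0$ and the first. After normalization, however, the first pairing is a
tiny tail of a series with sum $0$, while the second stays away from $0$. This
handles all but a few caterpillars of orders $13$ and $19$, for which we compute
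one coefficient directly.

Several ingredients have precedents. Caterpillars were encoded by compositions in
Aliste-Prieto and Zamora~\cite{AZ14}, and our forbidden positions are the
obstructions of~\cite{TWW26}. Combining such positions with the Frobenius coin
problem is an idea found in~\cite{Tom26,TWW26}. The coefficient of $e_{32^k}$ was
studied in~\cite{Zhe22,Li26}. Our choice of $f$ was suggested by the
specialization $\psi$ of~\cite{TWW26}, for which $\sum_j\psi(e_j)z^j$ is
numerically close to $\exp(z^2)$ plus a small multiple of $z^3$. The new step is
the comparison of $f$ with $g$.

Section~\ref{sec:reduction} describes CPET caterpillars with $\Delta\ge4$ and
attaches to each an integer $L\ge2$. Sections~\ref{sec:large}
and~\ref{sec:small} prove Theorem~\ref{thm:special} for $L\ge3$ and for $L=2$,
respectively.

\section{The structural reduction and the pairing}
\label{sec:reduction}

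We use the notation of Macdonald~\cite[Ch.~I]{Mac95} for symmetric functions.
Write $[n]=\{1,\dots,n\}$, and let $\mathbf 1(P)$ be $1$ if $P$ holds and $0$
otherwise. Partitions and compositions are written as words, with exponents for
repeated parts.

Let $T$ be a tree on $n$ vertices. Let $b_\lambda$ be its number of connected
partitions of type $\lambda$, and let $c_\lambda$ be the coefficient of
$e_\lambda$ in $X_T$. For trees, Stanley's power sum
expansion~\cite[Thm.~2.5]{Sta95} reads
\begin{equation}
\label{eq:Stanley}
X_T=\sum_{\lambda\vdash n}(-1)^{n-\ell(\lambda)}b_\lambda p_\lambda.
\end{equation}
Hence $\omega X_T=\sum c_\lambda h_\lambda=\sum b_\lambda p_\lambda$. The Hall
inner product with $\omega X_T$ is therefore a linear functional $\Phi$ with
\begin{equation}
\label{eq:Phi}
\Phi(m_\lambda)=c_\lambda
\qquad\text{and}\qquad
\Phi(p_\lambda)=z_\lambda b_\lambda,
\end{equation}
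where $z_\lambda=\prod_i i^{r_i}r_i!$ if $\lambda$ has $r_i$ parts equal to $i$.

Now let $T$ be a caterpillar with $\Delta\ge4$, and fix a longest path
$v_1\dotsm v_d$, the \emph{spine}. Every vertex off the spine is a leaf adjacent
to the spine. Let $a_i$ be one more than the number of such leaves at $v_i$.
Define the set of \emph{forbidden positions}
\[
F=[n-1]\setminus\{a_1,\ a_1+a_2,\ \dots,\ a_1+\dots+a_{d-1}\}.
\]
Since $a_1=a_d=1$, neither $1$ nor $n-1$ lies in $F$. Since some $a_i\ge3$, the
set $F$ contains two consecutive integers. Reversing the spine replaces $F$ by
$n-F=\{n-t: t\in F\}$. We say that a composition of $n$ \emph{avoids} $F$ if none
of its partial sums lies in $F$.

\begin{lemma}
\label{lem:count}
If $\lambda\vdash n$ has no part $1$, then $b_\lambda$ is the number of
rearrangements of $\lambda$ that avoid $F$.
\end{lemma}

\begin{proof}
Connected partitions of a tree correspond bijectively to sets of deleted edges.
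If no block is a singleton, then only spine edges are deleted. Deleting
$v_iv_{i+1}$ cuts off the first $a_1+\dots+a_i$ vertices. So listing the block
sizes along the spine gives each rearrangement that avoids $F$ exactly once.
\end{proof}

We will use \emph{Sylvester's theorem}~\cite[\S2.1]{RA05}: for coprime positive
integers $a$ and $b$, every integer $n\ge(a-1)(b-1)$ is a nonnegative integer
combination of $a$ and $b$. The description of $F$ below is also known
from~\cite[\S2]{TWW26}; we prove it directly.

\begin{proposition}
\label{prop:structure}
Let $T$ be a CPET caterpillar with $\Delta\ge4$. Then $n$ is not a sum of
elements of $F$, repetitions allowed. Moreover, after reversing the spine if
necessary, there are integers $2\le L<R$ such that $n=2k+3$ with $k=L+R$,
\begin{equation}
\label{eq:F}
\{2L+1,\,2L+2\}\subseteq F\subseteq
\{3,5,\dots,2L+1\}\cup\{2L+2,\,2L+4,\,\dots,\,2k\},
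\end{equation}
and
\begin{equation}
\label{eq:k}
k\le2L^2+L-2.
\end{equation}
\end{proposition}

\begin{proof}
If all parts of $\lambda\vdash n$ lie in $F$, then so does the first partial sum
of each rearrangement, and $b_\lambda=0$ by Lemma~\ref{lem:count}. This proves
the first claim.

As $F$ contains an even number, the composition $2^{n/2}$ cannot avoid $F$. Thus
$n=2k+3$ is odd. Since $b_{32^k}>0$, some composition $2^L\,3\,2^R$ avoids $F$.
This gives the second inclusion in~\eqref{eq:F}. The only two consecutive
integers that it permits in $F$ are $2L+1$ and $2L+2$, which gives the first
inclusion and $L,R\ge1$.

By reversal we may assume $L\le R$. If $L=R$, then $n=(2L+1)+(2L+2)$, contrary to
the first claim. The same claim and Sylvester's theorem give $n<2L(2L+1)$, which
is~\eqref{eq:k}. Finally, \eqref{eq:k} fails for $L=1$.
\end{proof}

From now on, $T$, $F$, $L$, $R$, and $k$ are as in
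Proposition~\ref{prop:structure}.

\section{A two-function proof of the case \texorpdfstring{$L\ge3$}{L>=3}}
\label{sec:large}

\begin{proposition}
\label{prop:large}
Theorem~\ref{thm:special} holds when $L\ge3$.
\end{proposition}

We first evaluate $\Phi$ on the functions in~\eqref{eq:fg}, then estimate the
results, and finally derive a contradiction. Put
\[
w_j=\frac{2j+3}{j!}\Bigl(-\frac12\Bigr)^j
\qquad\text{and}\qquad
W_t=w_0+\dots+w_{t-1}.
\]
The numbers $w_j$ alternate in sign, and
\begin{equation}
\label{eq:ratio}
\Bigl|\frac{w_{j+1}}{w_j}\Bigr|=\frac{2j+5}{(2j+2)(2j+3)}<\frac1{2j}
\qquad\text{for $j\ge1$.}
\end{equation}
Since $(W_1,W_2,W_3,W_4)=(3,\,1/2,\,11/8,\,19/16)$ and $w_4>0$, it follows that
$W_t>0$ for $t\ge1$ and $W_t>1$ for $t\ge3$.

Let $N_j$ count the pairs $(u,v)$ of integers with $0\le u\le L$, $0\le v\le R$,
and $u+v=k-j$. Thus
\[
N_j=\min(j,\,L,\,k-j)+1\quad\text{for $0\le j\le k$,}
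\qquad\text{and}\qquad
N_j=0\quad\text{for $j>k$.}
\]
The remaining forbidden positions enter only through the sets
\begin{align*}
\mathcal L&=\{t\in[L-1]: 2t+1,\,2t+3,\,\dots,\,2L-1\notin F\},\\
\mathcal R&=\{t\in[R-1]: 2t+1,\,2t+3,\,\dots,\,2R-1\notin n-F\}.
\end{align*}
Define
\[
U=\sum_j w_jN_j,\qquad
C=\sum_{j=L}^k w_j+\sum_{j=R}^k w_j,\qquad
S=\sum_{t\in\mathcal L}W_t+\sum_{t\in\mathcal R}W_t.
\]

\begin{lemma}
\label{lem:values}
We have $\Phi(f)=2^kk!\,U$ and $\Phi(g)=2^k(k-2)!\,V$, where
\begin{equation}
\label{eq:V}
V=(k-2)U-\sum_j j^2w_jN_j+C+S.
\end{equation}
\end{lemma}

\begin{proof}
View a composition of $n$ as a tiling of the interval $[0,n]$. If it avoids $F$,
then one of its parts covers $[2L,\,2L+3]$; call that part \emph{central}.

In a rearrangement of $(2j+3)\,2^{k-j}$ that avoids $F$, the odd part must be
central. It then occupies $[2u,\,n-2v]$ for one of the $N_j$ pairs $(u,v)$.
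Conversely, by~\eqref{eq:F}, every way of tiling the rest with even parts avoids
$F$. Hence $b_{(2j+3)2^{k-j}}=N_j$.

Next let $M_j=b_{(2j+3)\,4\,2^{k-j-2}}$ for $j\le k-2$, and put $M_{k-1}=M_k=0$.
If the odd part is central and occupies $[2u,\,n-2v]$, then the number of places
for the part $4$ is
\[
\max(u-1,\,0)+\max(v-1,\,0)=k-j-2+\mathbf 1(u=0)+\mathbf 1(v=0).
\]
A pair with $u=0$ exists exactly when $j\ge L$, and one with $v=0$ exactly when
$j\ge R$. Otherwise the part $4$ is central, and it occupies $[2L-1,\,2L+3]$ or
$[2L,\,2L+4]$. In the first case the odd part lies to its left, and ends at
$2t+1$ for some $j<t\le L-1$. The value $t$ determines the composition, which
avoids $F$ if and only if $t\in\mathcal L$. The second case is symmetric. So for
$0\le j\le k$,
\[
M_j=(k-j-2)N_j+\mathbf 1(j\ge L)+\mathbf 1(j\ge R)
+\#\{t\in\mathcal L:t>j\}+\#\{t\in\mathcal R:t>j\},
\]
both sides being $0$ for $j\in\{k-1,\,k\}$. Therefore
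\begin{equation}
\label{eq:M}
\sum_j w_jM_j=\sum_j(k-j-2)w_jN_j+C+S.
\end{equation}

By the binomial theorem,
\begin{align*}
f&=\sum_{j=0}^k(-1)^j\binom kj p_{2j+3}\,p_2^{k-j},\\
g&=\sum_{j=0}^{k-2}(-1)^j\binom{k-2}j p_{2j+3}\,p_4\,p_2^{k-j-2}
-\sum_{j=2}^k(-1)^j\binom{k-2}{j-2}p_{2j+3}\,p_2^{k-j}.
\end{align*}
By~\eqref{eq:Phi},
\begin{align*}
\Phi(p_{2j+3}\,p_2^{k-j})&=(2j+3)\,2^{k-j}(k-j)!\,N_j,\\
\Phi(p_{2j+3}\,p_4\,p_2^{k-j-2})&=(2j+3)\,2^{k-j}(k-j-2)!\,M_j.
\end{align*}
Thus $\Phi(f)=2^kk!\,U$ and
$\Phi(g)=2^k(k-2)!\sum_jw_j\bigl(M_j-j(j-1)N_j\bigr)$.
Substituting~\eqref{eq:M} gives~\eqref{eq:V}.
\end{proof}

Put $\kappa=\exp(-1/2)$, so that $0.6<\kappa<0.61$, and put
\[
\varepsilon=|w_{L+1}|=\frac{2L+5}{2^{L+1}(L+1)!}.
\]

\begin{lemma}
\label{lem:key}
Suppose that $c_\lambda\ge0$ for all special $\lambda$. Then $L$ is even, and
\begin{equation}
\label{eq:key}
|S-\kappa|<\bigl(k^2+(L+1)^2\bigr)\varepsilon.
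\end{equation}
\end{lemma}

\begin{proof}
Both $p_4-x_i^4$ and $(p_2-x_i^2)^2-(p_4-x_i^4)$ are nonnegative combinations of
monomials in the squares $x_l^2$ with $l\ne i$. So $g$ and $f-g$ are nonnegative
combinations of functions $m_\lambda$ with $\lambda$ special.
By~\eqref{eq:Phi} we get $0\le\Phi(g)\le\Phi(f)$, that is,
\begin{equation}
\label{eq:sandwich}
0\le V\le k(k-1)U.
\end{equation}

We compare $N_j$ with $j+1$. Write $(j)_r=j(j-1)\dotsm(j-r+1)$. Then
\begin{align*}
(j+1)(2j+3)&=2(j)_2+7j+3,\\
j^2(j+1)(2j+3)&=2(j)_4+17(j)_3+32(j)_2+10j.
\end{align*}
Since $\sum_{j\ge0}(j)_r(-1/2)^j/j!=(-1/2)^r\kappa$, we obtain
\[
\sum_{j\ge0}(j+1)w_j=\Bigl(\frac12-\frac72+3\Bigr)\kappa=0
\quad\text{and}\quad
\sum_{j\ge0}j^2(j+1)w_j=\Bigl(\frac18-\frac{17}8+8-5\Bigr)\kappa=\kappa.
\]
The difference $D_j=j+1-N_j$ vanishes for $j\le L$. Hence
\[
U=E_0\qquad\text{and}\qquad\sum_jj^2w_jN_j=\kappa+E_2,
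\qquad\text{where }E_r=-\sum_{j>L}j^rD_jw_j.
\]
We have $D_{L+1}=1$ because $R>L$, and $D_j<D_{j+1}\le D_j+2\le3D_j$ for $j>L$.
By~\eqref{eq:ratio}, for $r\in\{0,2\}$ and $j\ge L+1\ge3$, the ratio of the terms
$j+1$ and $j$ of $E_r$ has absolute value at most $3(1+1/j)^2/(2j)\le8/9$. So
these series alternate with decreasing terms, and
\[
0<(-1)^LE_r<(L+1)^r\varepsilon\qquad\text{for $r\in\{0,2\}$.}
\]
As $U\ge0$ by~\eqref{eq:sandwich}, the integer $L$ is even.

By~\eqref{eq:ratio}, the terms of
$C=\sum_{j=L}^k\bigl(1+\mathbf 1(j\ge R)\bigr)w_j$ also alternate and decrease in
absolute value, so $0<C<w_L<(2L+2)\varepsilon$. Now rewrite~\eqref{eq:V} as
\[
S-\kappa=\bigl(V-(k-2)U\bigr)+(E_2-C).
\]
Both $V$ and $(k-2)U$ lie in $[0,\,k^2\varepsilon]$ by~\eqref{eq:sandwich}, and
both $E_2$ and $C$ lie in $(0,\,(L+1)^2\varepsilon)$. This
proves~\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
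Assume that $c_\lambda\ge0$ for all special $\lambda$. By Lemma~\ref{lem:key},
either $L\ge6$ or $L=4$. We show that~\eqref{eq:key} fails in both cases.

Suppose that $L\ge6$. If $\mathcal L$ is nonempty then it contains $L-1$, and if
$\mathcal R$ is nonempty then it contains $R-1$. So $S=0$ or $S>1$, and either
way $|S-\kappa|>1/3$. By~\eqref{eq:k}, the right side of~\eqref{eq:key} is at
most
\[
\frac{L^2(2L+1)^2(2L+5)}{2^{L+1}(L+1)!}.
\]
This equals $103428/645120<1/6$ at $L=6$. It decreases from there, since each
step multiplies it by at most $(7/6)^5/16<1$. Thus~\eqref{eq:key} fails.

Suppose that $L=4$. Then $\varepsilon=13/3840$, $9\le k\le34$, $n\ge21$, and
$9,10\in F$. Recall that $n$ is not a sum of elements of $F$. Sylvester's theorem
for $3$ and $10$ shows that $3\notin F$. Also $7\notin F$, since $n$ exceeds one
of
\[
21=7+7+7,\quad 23=7+7+9,\quad 25=7+9+9,\quad 27=9+9+9,\quad 29=9+10+10
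\]
by a nonnegative multiple of $10$. If $5\notin F$, then $\mathcal L=\{1,2,3\}$,
and
\[
S-\kappa\ge\frac{39}8-\kappa>4>\frac{15353}{3840}=(34^2+25)\varepsilon.
\]
If $5\in F$, then Sylvester's theorem for $5$ and $9$ gives $n\le31$, that is,
$k\le14$. Since $3\in\mathcal L$,
\[
S-\kappa\ge\frac{11}8-\kappa>\frac34>\frac{2873}{3840}=(14^2+25)\varepsilon.
\]
Again~\eqref{eq:key} fails.
\end{proof}

\section{A one-coefficient proof of the case \texorpdfstring{$L=2$}{L=2}}
\label{sec:small}

\begin{proposition}
\label{prop:small}
If $L=2$, then $c_{32^k}<0$.
\end{proposition}

We use the following formula. For $F=\emptyset$ it is the familiar expansion for
paths; see Wang and Zhou~\cite{WZ24} for this way of working with compositions.

\begin{lemma}
\label{lem:coefficient}
If $\lambda\vdash n$ has no part $1$, then
\[
c_\lambda=\sum_{I}\,i_1\prod_{j=2}^{\ell}
\bigl(i_j\,\mathbf 1(i_1+\dots+i_{j-1}\notin F)-1\bigr),
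\]
where $I=i_1\dotsm i_\ell$ runs over the distinct rearrangements of $\lambda$.
\end{lemma}

\begin{proof}
Set $e_1=p_1=0$. By~\eqref{eq:Stanley} and Lemma~\ref{lem:count}, $X_T$ becomes
the sum of $(-1)^{n-\ell(J)}p_J$ over the compositions $J$ of $n$ that avoid $F$.
Iterating Newton's identities gives $p_m=\sum_I(-1)^{m-\ell(I)}i_1e_I$, summed
over the compositions $I$ of $m$. Substitute this for each part of $J$. A
refinement $I$ of $J$ then receives the sign $(-1)^{\ell(I)-\ell(J)}$ times the
product of those parts of $I$ that begin a part of $J$. Now fix $I$ and sum over
$J$. Each $i_j$ with $j\ge2$ either continues a part of $J$ and contributes $-1$,
or begins one and contributes $i_j$. The latter is allowed exactly when
$i_1+\dots+i_{j-1}\notin F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Here $5,6\in F$, and $13\le n\le19$ by Proposition~\ref{prop:structure}. We use
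once more that $n$ is not a sum of elements of $F$. Since $15=5+5+5$ and
$17=5+6+6$, we have $n\in\{13,19\}$. Since $13=3+5+5=5+8$ and $19=13+6$, we have
$3,8\notin F$. By~\eqref{eq:F}, every element of $F$ other than $5$ and $6$ is
even and at least $10$.

Let $y_i$ be the term of $I=2^i\,3\,2^{k-i}$ in Lemma~\ref{lem:coefficient}, so
that $c_{32^k}=y_0+\dots+y_k$. Apart from the first part, each $2$ contributes
$-1$ or $1$, and the $3$ contributes $-1$ or $2$, according as it starts at a
forbidden position or not. Hence $|y_i|\le4$ for all $i$, and
\[
(y_0,y_1,y_2,y_3,y_4)=(-3,\,-4,\,4,\,-2,\,-4),
\]
with sum $-9$. If $n=13$, then $k=5$ and $c_{32^5}\le-9+4<0$.

If $n=19$, then $k=8$. Some rearrangement of $4\,3^5$ avoids $F$. It cannot begin
with two parts $3$, because $6\in F$. So its third partial sum is $10$, and
$10\notin F$. It follows that $y_5=-4$ and $y_6\in\{-4,2\}$. Therefore
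$c_{32^8}\le-9-4+2+4+4<0$.
\end{proof}

Propositions~\ref{prop:large} and~\ref{prop:small} together establish
Theorem~\ref{thm:special}, and with it Theorem~\ref{thm:main}.

\end{document}
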